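\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator*{\colim}{colim}

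\begin{document}

\title{Godement resolutions and nilpotence of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the convergence of Godement resolutions, or equivalently of Postnikov towers of sheaves, depends on the coefficients. Let $R$ and $R'$ be ring spectra, with $R$ connective. Convergence for sheaves of $R$-modules implies convergence for sheaves of $R'$-modules, on all Grothendieck sites with enough points, if and only if $R'$ is $R$-nilpotent. We also show that convergence for complexes, for spectra and for simplicial sets are three different conditions, already for Zariski sites of affine schemes. In particular, Postnikov completeness is not detected by sheaves of spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{} On a site $\X$ with enough points, Godement's construction \cite{Go} attaches to a sheaf $\F$ of complexes, spectra or simplicial sets a natural map
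$$
\rho_\F:\F\longrightarrow \HH_\X(\F)
$$
to its \emph{hypercohomology sheaf} \cite{Th}. Rodr\'{\i}guez Gonz\'alez and Roig \cite{RR} asked for which sites and which coefficients this map provides fibrant models. They proved that it does so exactly when every $\rho_\F$ is a local equivalence, and in that case they call the site and the coefficients \emph{compatible}. For the three kinds of coefficients above, compatibility means that every sheaf is the homotopy limit of its Postnikov tower. This is the property on which descent spectral sequences rest.

Here we study the part played by the coefficients. If a site is compatible with one category of coefficients, with which others must it be compatible?

\subsubsection{} The known results might suggest that the coefficients hardly matter. Finite cohomological dimension gives compatibility with complexes, spectra and simplicial sets alike \cite{MV}, \cite[\S5]{RR}, \cite{CM}. For a replete topos, Bhatt and Scholze proved that the derived category is left complete and asked whether Postnikov towers of sheaves of spaces converge \cite[3.3.3, 3.1.12]{BS}. Mondal and Reinecke proved that they do \cite{MR}; see also \cite{AB}. In the other direction, the familiar counterexamples \cite[\S2, 1.30]{MV}, \cite[\S5.2]{RR}, \cite[\S2.3]{Ha} come from ordinary cohomology classes of unbounded degree, so they already fail for complexes. We know of no earlier example of a site which tells complexes, spectra and simplicial sets apart.

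\subsubsection{} Our main result (Theorem \ref{main}) shows that the coefficients do matter, and says exactly how. Call a site compatible with a ring spectrum $R$ if it is compatible with $R$-modules. An ordinary ring gives unbounded complexes, and the sphere $\Sph$ gives all spectra. Following Bousfield \cite{Bo}, a spectrum is \emph{$R$-nilpotent} if it can be built from $R$-modules by finitely many extensions and retracts.

\begin{theorem}\label{introA}
For every connective ring spectrum $R$ there is a Grothendieck site $\X_R$ with enough points, on which sheaves of $R$-modules are left complete, such that the following are equivalent for every ring spectrum $R'$:
\begin{enumerate}
\item Every site with enough points which is compatible with $R$ is compatible with $R'$.
\item The site $\X_R$ is compatible with $R'$.
\item $R'$ is $R$-nilpotent.
\end{enumerate}
If $R'$ is connective, they are also equivalent to:
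\begin{enumerate}
\item[(4)] On every site with enough points, left completeness for $R$-modules implies left completeness for $R'$-modules.
\end{enumerate}
\end{theorem}

The sufficiency of nilpotence is formal. The point is its necessity: the class of sites compatible with $R$ determines the thick ideal of spectra generated by $R$. For instance, the spectra $BP\langle n\rangle$ give an infinite, strictly decreasing chain of classes of sites. There is also a site whose derived category is left complete over every field, but on which the Godement resolution of a complex of abelian sheaves can fail to converge.

\subsubsection{} Our second result (Theorem \ref{schemes}) brings in simplicial sets. It separates the three kinds of coefficients by means of constant sheaves on affine schemes. Fix a prime $p$.

\begin{theorem}\label{introB}
There are commutative rings $A$ and $B$ whose Zariski sites have the following properties.
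\begin{enumerate}
\item The derived category of abelian sheaves on $\Spec A$ is left complete, but $\rho_\F$ is not a local equivalence for the constant sheaf of spectra $\F=KU/p$.
\item Sheaves of spectra on $\Spec B$ are left complete, but $\rho_\F$ is not a local equivalence for the constant simplicial sheaf $\F=S^6\cup_p e^7$.
\end{enumerate}
\end{theorem}

Thus $\Spec B$ is compatible with every ring spectrum without being of finite type in the sense of Morel and Voevodsky. Its hypercomplete $\infty$-topos is not Postnikov complete, although the stabilization of that $\infty$-topos is left complete.

\subsubsection{} All our sites are obtained by adding a point at infinity to a tower of categories. Each functor in the tower must kill the $R$-cohomology of high degree, while certain $R'$-cohomology classes must survive. For towers of \emph{homotopy types} this can be arranged with finite pieces of the Adams resolution. The difficulty is that a Grothendieck site is an ordinary category. Replacing a homotopy type by a category creates new coefficient systems and new cohomology classes, and killing these may also kill the classes we want to keep.

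We get around this with \emph{locally sifted} categories, for which left Kan extension to the classifying space preserves finite products. Every homotopy type has such a model. On it, killing a class with arbitrary coefficients has the same effect on the classifying space as killing a class with local coefficients. Moreover, the result is again locally sifted, so the process can be iterated (Theorem \ref{realization}).

\subsubsection{} Several ideas are borrowed. Killing cohomology by maps with acyclic fibres, as in the proof of Theorem \ref{introB}, is the method by which Dranishnikov \cite{Dr} and Dydak--Walsh \cite{DW} constructed infinite-dimensional compacta of finite cohomological dimension. They used $K$-theory and Miller's theorem \cite{Mi}, respectively. Lemma \ref{flatten} is a variant of the flattening of Dwyer and Kan \cite{DK}, and Lemma \ref{fibres}(1) is a form of the Bousfield--Friedlander theorem \cite{BF}. Nilpotence is used in the study of descent in \cite{MNN} and \cite{CM}.

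We do not know whether Theorem \ref{introA} has an analogue for nonconnective $R$, or whether $\X_R$ can be taken to be a topological space.

\section{Homotopical preliminaries}

This section introduces a notion of dimension for functors. It then translates the failure of nilpotence into the existence of long chains of maps of small dimension.

\subsection{The dimension of a functor}

\subsubsection{Notations} We use $\infty$-categories as in \cite{HTT}. The word \emph{category}, with no prefix, means an ordinary one. We write $\Spc$ for the $\infty$-category of spaces and $\otimes$ for the smash product. Ring spectra are associative ($E_1$) and modules are left modules. An object is \emph{$k$-connective} if its homotopy is trivial in degrees $<k$.

A \emph{diagram} on a small $\infty$-category $E$ is a covariant functor $M$, and $\Gamma(E,M)$ denotes its limit. Diagrams on a space are local systems. We write $h^a$ for the diagram corepresented by an object $a$, and $|E|$ for the classifying space of $E$.

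\subsubsection{} Let $R$ be a connective ring spectrum and $d\geq0$. The next definition is modelled on the cohomological dimension of a group homomorphism (see \cite{DrK}).

\begin{definition}
A functor $f:E'\to E$ has \emph{$R$-dimension $\leq d$} if the map
$$
f^*:\pi_0\Gamma(E,M)\longrightarrow\pi_0\Gamma(E',f^*M)
$$
is zero for every $(d+1)$-connective diagram $M$ of $R$-modules on $E$.
\end{definition}

It is enough to kill one class.

\begin{lemma}\label{universal}
Let $P$ be a small category. There are a $(d+1)$-connective diagram $M$ of $R$-modules and a class $e\in\pi_0\Gamma(P,M)$ such that every functor $f:E\to P$ with $f^*e=0$ has $R$-dimension $\leq d$. If $P$ is finite and the groups $\pi_jR$ are finitely generated, the groups $\pi_jM(a)$ can be taken finitely generated.
\end{lemma}

\begin{proof}
Let $M_0$ be the constant diagram $R$. Given a $k$-connective $M_k$, choose generators of all the groups $\pi_kM_k(a)$. They define a map to $M_k$ from a sum of free diagrams $\Sigma^kR\otimes\Sigma^\infty_+h^a$. Its cofibre $M_{k+1}$ is $(k+1)$-connective. Put $M=M_{d+1}$ and let $e$ be the class of $M_0\to M$.

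A class in $\pi_0\Gamma(P,N)$ is a map $M_0\to N$. If $N$ is $(d+1)$-connective, this map extends successively over $M_1,\dots,M_{d+1}$, since the obstructions lie in the groups $\pi_kN(a)$ with $k\leq d$. So the class is an image of $e$. For the last assertion, choose finitely many generators at each step.
\end{proof}

\subsubsection{}\label{killing} We call such an $e$ a \emph{universal class}. Any class $e\in\pi_0\Gamma(P,M)$ is represented by a map $*\to\Omega^\infty M$ in $\Fun(P,\Spc)$. Let $K_e$ be the fibre of this map over the base point, and let $P_e\to P$ be the left fibration classified by $K_e$. Then
$$
|P_e|\simeq\colim_P K_e,\qquad \Fun(P_e,\Spc)\simeq\Fun(P,\Spc)_{/K_e}.
$$
A functor to $P$ kills $e$ if and only if it lifts to $P_e$. If $M$ is $1$-connective, then $K_e(a)\simeq\Omega^\infty\Sigma^{-1}M(a)$ for every $a$. In general $P_e$ is only an $\infty$-category.

\subsection{Nilpotence}

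\subsubsection{} Let $\iota:I\to\Sph$ be the fibre of the unit $\Sph\to R$. The \emph{$R$-nilpotent} spectra form the smallest thick subcategory containing all spectra $R\otimes Y$. For a ring spectrum $R'$, let $u_m$ denote the composite
$$
u_m:I^{\otimes m}\xrightarrow{\ \iota^{\otimes m}\ }\Sph\longrightarrow R'.
$$
The following lemma is standard; see \cite{Bo} and \cite[\S4]{MNN}.

\begin{lemma}\label{nilpotent}
$R'$ is $R$-nilpotent if and only if $u_m=0$ for some $m$. In that case, every $R'$-module $F$ in a presentable stable $\infty$-category is a retract of a finite extension of the objects $R\otimes I^{\otimes k}\otimes F$, $0\leq k<m$.
\end{lemma}

\begin{proof}
The spectra $Z$ such that $\iota^{\otimes m}\otimes Z=0$ for some $m$ form a thick subcategory, the exponents adding in extensions. It contains every $R\otimes Y$, because $R\to R\otimes R$ has a retraction. If it contains $R'$, then some $u_m$ vanishes.

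Conversely, suppose $u_m=0$. The map $\iota^{\otimes m}\otimes F$ is $u_m\otimes F$ followed by the action of $R'$, so it is null. Hence $F$ is a retract of $(\Sph/I^{\otimes m})\otimes F$, which is an extension of the stated form. Taking $F=R'$ shows that $R'$ is $R$-nilpotent.
\end{proof}

\subsubsection{} A map of spectra is \emph{phantom} if its composite with every map from a finite spectrum is null. By Spanier--Whitehead duality, the smash product of a phantom map with any spectrum is phantom. We use the theorem that a composite of two phantom maps is null \cite{CS}.

\begin{proposition}\label{chain}
Suppose that $R'$ is not $R$-nilpotent, and let $m\geq1$. For all sufficiently large $N$ there are maps of spaces
$$
Y_m\longrightarrow\cdots\longrightarrow Y_1\longrightarrow Y_0=S^N,
$$
each of $R$-dimension $\leq0$, such that the fundamental class in $R'^N(S^N)$ has nonzero image in $R'^N(Y_m)$.
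\end{proposition}

\begin{proof}
The map $u_{2m}$ is nonzero, and it factors through $(R'\otimes u_m)\circ(u_m\otimes I^{\otimes m})$. So $u_m$ is not phantom. Choose a finite spectrum $Z_m$ and a map $z_m:Z_m\to I^{\otimes m}$ with $u_mz_m\neq0$.

Suppose given $z_{i+1}:Z_{i+1}\to I\otimes I^{\otimes i}$ with $Z_{i+1}$ finite. Since $I^{\otimes i}$ is a filtered colimit of finite spectra, $z_{i+1}$ factors through $I\otimes z_i$ for some $z_i:Z_i\to I^{\otimes i}$ with $Z_i$ finite. For $i=0$ we take $z_0$ to be the identity of $\Sph$. Let $g_i$ be the composite $Z_{i+1}\to I\otimes Z_i\to Z_i$. Then $g_0\cdots g_{m-1}=\iota^{\otimes m}z_m$, so this map remains nonzero when followed by $\Sph\to R'$. On the other hand, a map from $Z_i$ to an $R$-module factors through $R\otimes Z_i$, so its composite with $g_i$ is null.

For large $N$, the maps $\Sigma^{N-1}g_i$ are realized by maps $A_{i+1}\to A_i$ of finite pointed complexes, with $A_0=S^{N-1}$. Let $Y_i$ be the unreduced suspension of $A_i$, with poles $n$ and $s$. The fundamental class is nonzero on $Y_m$ by construction.

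Let $M$ be a $1$-connective local system of $R$-modules on $Y_i$. Decomposing $Y_i$ into two cones gives
$$
\fib\bigl(\Gamma(Y_i,M)\to M(s)\bigr)\simeq\fib\bigl(M(n)\to M(n)^{A_i}\bigr).
$$
The right side is the spectrum of maps $\Sigma^NZ_i\to M(n)$. The same description holds for the pullback of $M$ to $Y_{i+1}$, and restriction corresponds to composition with $\Sigma^Ng_i$. Since $\pi_0M(s)=0$, every class in $\pi_0\Gamma(Y_i,M)$ comes from a map $\Sigma^NZ_i\to M(n)$. As $M(n)$ is an $R$-module, the class vanishes on $Y_{i+1}$.
\end{proof}

\section{Categories of sheaves}

We recall the relation between Godement resolutions and Postnikov towers, and prove the formal half of the main theorem. We then associate a site with every tower of categories.

\subsection{The hypercohomology sheaf}

\subsubsection{} From now on, a \emph{site} is a small category with a Grothendieck topology and enough points. Let $\Sh(\X)$ be the $\infty$-category obtained from simplicial sheaves by inverting the stalkwise weak equivalences. It is the hypercomplete $\infty$-topos of $\X$, and depends only on the topos of sheaves of sets \cite{Ja}, \cite[\S6.5.2]{HTT}.

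Let $\Sh(\X,R)$ be the $\infty$-category of $R$-modules in the stabilization of $\Sh(\X)$. For an ordinary commutative ring it is the unbounded derived category of sheaves of $R$-modules \cite[\S2.1.2]{SAG}. We call the objects of these $\infty$-categories \emph{sheaves}. Thus equivalences and connectivity are tested on stalks, and $\F(U)$ means derived sections over an object $U$ of the topos. Limits and truncations of modules are formed on the underlying sheaves of spectra.

\subsubsection{} Choose a conservative set of points $x$. The Godement triple and the hypercohomology sheaf are
$$
(T\F)(U)=\prod_x\prod_{u\in U_x}\F_x,\qquad \HH_\X(\F)=\Tot T^{\bullet+1}\F .
$$

\begin{definition}
A sheaf $\F$ \emph{converges} if $\rho_\F:\F\to\HH_\X(\F)$ is an equivalence. The site $\X$ is \emph{compatible with} a ring spectrum $R$ if every object of $\Sh(\X,R)$ converges.
\end{definition}

Stalks and products preserve weak equivalences of complexes, fibrant spectra and Kan complexes. So the strict construction of \cite{RR} models this one, and the two notions of compatibility agree. The next fact is well known; compare \cite{Th}, \cite{MV} and \cite[\S5.3]{RR}. It shows that the choice of points is irrelevant.

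\begin{proposition}\label{postnikov}
For a sheaf $\F$ of spaces or spectra, $\rho_\F$ is equivalent to the map $\F\to\lim_n\tau_{\leq n}\F$.
\end{proposition}

\begin{proof}
Stalks commute with truncation, and so do products of spaces or spectra. Hence $T\tau_{\leq n}\F\simeq\tau_{\leq n}T\F$ and $T\F\simeq\lim_nT\tau_{\leq n}\F$. Applying this to $T^k\F$ gives $T^{k+1}\F\simeq\lim_nT^{k+1}\tau_{\leq n}\F$. Therefore $\HH_\X(\F)\simeq\lim_n\HH_\X(\tau_{\leq n}\F)$.

Totalizations of uniformly truncated cosimplicial objects commute with filtered colimits. On stalks, the coaugmented Godement resolution has an extra degeneracy. So each $\tau_{\leq n}\F$ converges.
\end{proof}

The site is of \emph{finite type} \cite{MV} if all sheaves of spaces converge. Applying the functors $\Omega^\infty\Sigma^k$, one sees that such a site is compatible with every ring spectrum.

\subsubsection{} For connective $R$, the $\infty$-category $\Sh(\X,R)$ is \emph{left complete} if the functor $\Sh(\X,R)\to\lim_n\Sh(\X,R)_{\leq n}$ is an equivalence. This implies compatibility with $R$.

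Call a tower $(\F_n)$ of sheaves of spectra \emph{Cauchy} if the connectivity of $\fib(\F_{n+1}\to\F_n)$ tends to infinity. Call it \emph{effective} if the connectivity of $\fib(\lim_m\F_m\to\F_n)$ tends to infinity.

\begin{lemma}\label{cauchy}
$\Sh(\X,R)$ is left complete if and only if all its Cauchy towers are effective. This holds if there is an integer $c$ such that products of connective objects are $(-c)$-connective.
\end{lemma}

\begin{proof}
In a Cauchy tower, each tower $(\tau_{\leq k}\F_n)_n$ is eventually constant, say with value $\F^{(k)}$. Under left completeness, $\lim_n\F_n\simeq\lim_k\F^{(k)}$, and this object has $k$-truncation $\F^{(k)}$. So the tower is effective.

Conversely, the functor to $\lim_n\Sh(\X,R)_{\leq n}$ has the limit of towers as right adjoint. If Cauchy towers are effective, the counit is an equivalence. The unit is then an equivalence on all truncations, and hence on stalks.

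Under the last hypothesis, a sequential limit of $k$-connective objects is $(k-c-1)$-connective. Apply this to $\lim_m\fib(\F_m\to\F_n)$.
\end{proof}

\begin{proposition}\label{formal}
Let $R$ be connective and let $R'$ be an $R$-nilpotent ring spectrum. A site compatible with $R$ is compatible with $R'$. If $R'$ is connective and $\Sh(\X,R)$ is left complete, so is $\Sh(\X,R')$.
\end{proposition}

\begin{proof}
Since $\HH_\X$ is exact, convergent sheaves of spectra are closed under extensions and retracts. The first claim follows from Lemma \ref{nilpotent}.

Effective towers are also closed under extensions and retracts. If $(\F_n)$ is a Cauchy tower of $R'$-modules, then $(R\otimes I^{\otimes k}\otimes\F_n)$ is a Cauchy tower of $R$-modules, because $R\otimes I^{\otimes k}$ is bounded below. The second claim follows from Lemma \ref{cauchy} and from Lemma \ref{nilpotent}, applied in the $\infty$-category of towers.
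\end{proof}

\subsection{The site of a tower}

\subsubsection{} Let $P_\bullet=(P_0\leftarrow P_1\leftarrow\cdots)$ be a tower of small categories, with transition functors $f_{ji}:P_j\to P_i$. Its \emph{total category} $\PP$ has as objects the pairs $(i,a)$ with $a\in P_i$. The morphisms $(i,a)\to(j,b)$ are the morphisms $a\to f_{ji}(b)$ if $j\geq i$, and there are none if $j<i$.

Let $\PP_{\geq i}$ be the full subcategory of objects of level at least $i$. The inclusion $P_i\to\PP_{\geq i}$ has the right adjoint $(j,b)\mapsto f_{ji}(b)$. So, for a diagram $G$ on $\PP$ with restrictions $G_i$ to the $P_i$, we have $\Gamma(\PP_{\geq i},G)\simeq\Gamma(P_i,G_i)$. Restriction to $\PP_{\geq i+1}$ becomes the composite
\begin{equation}\label{transition}
\Gamma(P_i,G_i)\longrightarrow\Gamma(P_{i+1},f_{i+1,i}^*G_i)\longrightarrow\Gamma(P_{i+1},G_{i+1}).
\end{equation}
We put
$$
\gamma G=\colim_i\Gamma(P_i,G_i),\qquad \widehat\gamma G=\lim_n\gamma(\tau_{\leq n}G).
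$$

\subsubsection{} On diagrams of sets, $\gamma$ is accessible and left exact. By Artin gluing \cite[IV, 9.5]{SGA4}, the pairs $(G,S)$ formed by a diagram of sets $G$ on $\PP$ and a set $S$ with a map $S\to\gamma G$ are the objects of a Grothendieck topos. Let $\X(P_\bullet)$ be a site defining it.

This topos has a point $(G,S)\mapsto G(a)$ for each $a\in\PP$, and a point $\infty:(G,S)\mapsto S$. These points form a conservative set. Let $1_{\geq i}$ be the diagram which is a point on $\PP_{\geq i}$ and empty elsewhere. Consider the subterminal objects
$$
U_i=(1_{\geq i},\emptyset),\qquad V_i=(1_{\geq i},*).
$$
We have $\Hom((h^a,\emptyset),(G,S))=G(a)$ and $\colim_i\Hom(V_i,(G,S))=S$. So $(h^a,\emptyset)$ is an initial neighbourhood of $a$, the $V_i$ are cofinal among the neighbourhoods of $\infty$, and these objects generate the topos. For every sheaf $\F$ of spaces or spectra it follows that
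\begin{equation}\label{stalks}
\F_a\simeq\F(h^a,\emptyset),\qquad \F_\infty\simeq\colim_i\F(V_i).
\end{equation}

The open subtopos $U_0$ is the topos of diagrams of sets on $\PP$. Hence $\F$ restricts to a diagram $G=\F|_\PP$ of spaces or spectra, and $\F(U_i)\simeq\Gamma(P_i,G_i)$. Restriction commutes with limits and truncations. Every diagram of modules on $\PP$ is the restriction of a sheaf of modules, namely its direct image.

For $j\geq i$ we have $V_i=U_i\cup V_j$ and $U_j=U_i\cap V_j$. The colimit over $j$ of the Mayer--Vietoris squares gives
\begin{equation}\label{square}
\F(V_i)\simeq\Gamma(P_i,G_i)\times_{\gamma G}\F_\infty .
\end{equation}

\subsubsection{} Convergence on this site is controlled by the functor $\gamma$.

\begin{proposition}\label{criterion}
Let $\F$ be a sheaf on $\X(P_\bullet)$ and $G=\F|_\PP$.
\begin{enumerate}
\item If $\F$ is a sheaf of spectra, it converges if and only if $\gamma G\to\widehat\gamma G$ is an equivalence.
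\item If $\F$ is a convergent sheaf of pointed spaces, and $\F_\infty$ and $\widehat\gamma G$ are connected, then $\pi_0\Gamma(P_0,G_0)\to\pi_0\gamma G$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\widehat\F=\lim_n\tau_{\leq n}\F$. Postnikov towers of diagrams converge objectwise. So $\F\to\widehat\F$ is an equivalence on $\PP$, and \eqref{square}, applied to the truncations of $\F$, gives
$$
\widehat\F(V_i)\simeq\Gamma(P_i,G_i)\times_{\widehat\gamma G}\F_\infty .
$$
By \eqref{stalks} and Proposition \ref{postnikov}, $\F$ converges if and only if $\F(V_i)\to\widehat\F(V_i)$ is an equivalence for every $i$. For spectra, comparing the two pullback squares proves (1).

In (2), every class in $\pi_0\Gamma(P_0,G_0)$ lifts to $\widehat\F(V_0)$, because $\widehat\gamma G$ is connected. It therefore lifts to $\F(V_0)$. By \eqref{square}, its image in $\gamma G$ comes from the connected space $\F_\infty$.
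\end{proof}

\begin{proposition}\label{complete}
Let $R$ be connective, and suppose that each $P_{i+1}\to P_i$ has $R$-dimension $\leq d$.
\begin{enumerate}
\item If $G$ is a $k$-connective diagram of $R$-modules on $\PP$, then $\gamma G$ is $(k-d)$-connective.
\item Products of connective objects of $\Sh(\X(P_\bullet),R)$ are $(-d-1)$-connective. In particular, this $\infty$-category is left complete.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j<k-d$ the diagram $\Sigma^{-j}G$ is $(d+1)$-connective. So the maps \eqref{transition} are zero on $\pi_j$, which proves (1).

Let $\F$ be a connective sheaf of $R$-modules, $G=\F|_\PP$, and $j\leq-d-2$. Then $\pi_{j+1}\gamma G=0$ and $\pi_j\F_\infty=0$. By \eqref{square}, the map $\pi_j\F(V_i)\to\pi_j\Gamma(P_i,G_i)$ is injective for all $i$. Since \eqref{transition} is zero on $\pi_j$, so is $\F(V_i)\to\F(V_{i+1})$.

This last property passes to products. By \eqref{stalks}, a product of connective sheaves therefore has a $(-d-1)$-connective stalk at $\infty$. Its stalks at the points $a\in\PP$ are products of connective spectra. Left completeness follows from Lemma \ref{cauchy}.
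\end{proof}

\section{Comparison of coefficients}

We now convert the chains of spaces of Proposition \ref{chain} into towers of ordinary categories, and deduce the main theorem.

\subsection{Locally sifted categories}

\subsubsection{} For a functor $q$ of small $\infty$-categories, let $q_!$ denote left Kan extension of diagrams of spaces.

\begin{definition}
The functor $q$ is \emph{sifted} if $q_!$ preserves finite products. A small $\infty$-category $E$ is \emph{locally sifted} if $E\to|E|$ is sifted.
\end{definition}

Under the equivalence $\Fun(|E|,\Spc)\simeq\Spc_{/|E|}$, the left Kan extension of a diagram $A$ is $\colim_EA\to|E|$. So $E$ is locally sifted if and only if the natural map
\begin{equation}\label{locsift}
\colim_E(A\times A')\longrightarrow\colim_EA\times_{|E|}\colim_EA'
\end{equation}
is an equivalence for all $A$ and $A'$. Every space is locally sifted.

\begin{lemma}\label{flatten}
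For every small $\infty$-category $E$ there are a small ordinary category $P$ and a sifted functor $q:P\to E$. If $E$ is locally sifted, then so is $P$, and $|P|\to|E|$ is an equivalence.
\end{lemma}

\begin{proof}
We first present $E$ by a small Kan-enriched category $\mathbf E$ having cotensors $b^{\Delta^n}$. Start with any Kan-enriched model of $E$, and give its simplicial presheaves the injective model structure. Let $\mathbf E$ be a small full subcategory generated, under the operations $(-)^{\Delta^n}$, by fibrant replacements of the representables. All its objects are fibrant, cofibrant and equivalent to representables, so it presents $E$.

Let $P$ be the underlying ordinary category of $\mathbf E$, and $q:P\to E$ the canonical functor. It is essentially surjective. For $b\in P$ and a diagram of spaces $A$ on $P$, put
$$
\Lambda_bA=\colim_{[n]\in\Delta^\op}A(b^{\Delta^n}).
$$
The maps $b\to b^{\Delta^n}$ become equivalences in $E$, so $\Lambda_bq^*B\simeq B(qb)$ for every diagram $B$ on $E$. The unit $A\to q^*q_!A$ therefore gives a natural map
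$$
\Lambda_bA\longrightarrow(q_!A)(qb).
$$
We claim that it is an equivalence. Both sides preserve colimits, so we may assume $A=h^a$. The unit is then the inclusion of vertices $\Hom_P(a,-)\to\mathbf E(a,-)$. Write $Y=\mathbf E(a,b)$. Our map is the realization of the map of bisimplicial sets
$$
\Hom(\Delta^n,Y)\longrightarrow\Hom(\Delta^n\times\Delta^r,Y).
$$
For fixed $r$ this is the homotopy equivalence $Y\to Y^{\Delta^r}$, which proves the claim. Geometric realization preserves finite products, so $q$ is sifted.

If $E$ is locally sifted, the composite $P\to|E|$ is sifted. Left Kan extension along it preserves the terminal object, which says that $|P|\to|E|$ is an equivalence. Hence $P$ is locally sifted.
\end{proof}

\subsubsection{} Fix a locally sifted category $P$. Write $L$ for left Kan extension of spaces along $\pi:P\to|P|$, and $L^{\mathrm{st}}$ for left Kan extension of spectra. The functor $L^{\mathrm{st}}$ is computed by colimits. So it takes $k$-connective diagrams of $R$-modules to $k$-connective local systems of $R$-modules.

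\begin{lemma}\label{fibres}
\begin{enumerate}
\item Let $B$ be a diagram of pointed connected spaces. Then $L$ preserves the fibre of every map $A\to B$.
\item For a connective diagram of spectra $M$, there is an equivalence of pointed local systems $L\Omega^\infty M\simeq\Omega^\infty L^{\mathrm{st}}M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group object $H=\Omega B$ acts on the fibre $F$, and $A\to B$ is the map of bar constructions $|H^\bullet\times F|\to|H^\bullet|$. Since $L$ preserves finite products, $LH$ is a group object acting on $LF$. Since it also preserves colimits, $LA\to LB$ is the map $|(LH)^\bullet\times LF|\to|(LH)^\bullet|$. The fibre of this map is $LF$, which proves (1).

Put $B_n=\Omega^\infty\Sigma^nM$. By (1), $LB_n\simeq\Omega LB_{n+1}$ for $n\geq0$. So the $LB_n$ form a local system of spectra $M'$. For every local system of spectra $N$,
\begin{align*}
\Map(M',N)&\simeq\lim_n\Map_*(LB_n,\Omega^\infty\Sigma^nN)\\
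&\simeq\lim_n\Map_*(B_n,\Omega^\infty\Sigma^n\pi^*N)\simeq\Map(M,\pi^*N).
\end{align*}
Thus $M'\simeq L^{\mathrm{st}}M$, which proves (2).
\end{proof}

\subsubsection{} In particular, a class $e:*\to\Omega^\infty M$ gives a class $Le\in\pi_0\Gamma(|P|,L^{\mathrm{st}}M)$. The next proposition is the key step. We use the notation of \ref{killing}.

\begin{proposition}\label{step}
Let $P$ be locally sifted, $M$ a $2$-connective diagram of spectra and $e\in\pi_0\Gamma(P,M)$.
\begin{enumerate}
\item A map of spaces $Y\to|P|$ lifts to $|P_e|$ if and only if it kills $Le$.
\item $P_e$ is locally sifted.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $K=K_e$ and $B=\Omega^\infty M$. The map $|P_e|\to|P|$ is classified by $LK$. By Lemma \ref{fibres}, $LK$ is the fibre of $Le:*\to\Omega^\infty L^{\mathrm{st}}M$. This proves (1).

The diagram $K$ consists of the paths in $B$ from $e$ to the base point. Taking the difference of two paths defines a map $K\times K\to\Omega B$, whose fibre is the diagonal $K$. So, for diagrams $A$ and $A'$ over $K$, both squares in
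$$
\begin{array}{ccccc}
A\times_KA'&\longrightarrow&K&\longrightarrow&*\\
\downarrow&&\downarrow&&\downarrow\\
A\times A'&\longrightarrow&K\times K&\longrightarrow&\Omega B
\end{array}
$$
are cartesian. As $M$ is $2$-connective, $\Omega B$ has connected values. By Lemma \ref{fibres}(1), the right square and the outer rectangle remain cartesian after applying $L$. Hence so does the left square. Since $L$ preserves products, this says that
$$
L(A\times_KA')\simeq LA\times_{LK}LA'.
$$
Passing to total spaces over $|P|$, we get
$$
\colim_P(A\times_KA')\simeq\colim_PA\times_{|P_e|}\colim_PA'.
$$
Under $\Fun(P_e,\Spc)\simeq\Fun(P,\Spc)_{/K}$, this is condition \eqref{locsift} for $P_e$.
\end{proof}

\subsection{Realization by ordinary categories}

\subsubsection{} We can now alternate the two operations: killing a universal class, and returning to an ordinary category.

\begin{theorem}\label{realization}
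Let $R$ be a connective ring spectrum and $Y_0$ a space. There is a tower $P_\bullet$ of small ordinary categories, with $|P_0|\simeq Y_0$, such that:
\begin{enumerate}
\item Each $P_{i+1}\to P_i$ has $R$-dimension $\leq1$.
\item For every chain $Y_m\to\cdots\to Y_0$ of maps of spaces of $R$-dimension $\leq1$, the composite factors, up to homotopy, through $|P_m|\to|P_0|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{flatten}, applied to $Y_0$, gives a locally sifted category $P_0$ with $|P_0|\simeq Y_0$. Suppose that $P_i$ has been constructed and is locally sifted. By Lemma \ref{universal} with $d=1$, choose a universal class $e_i\in\pi_0\Gamma(P_i,M^i)$, where $M^i$ is a $2$-connective diagram of $R$-modules. The $\infty$-category $E_i=(P_i)_{e_i}$ is locally sifted by Proposition \ref{step}(2). Lemma \ref{flatten} gives a locally sifted category $P_{i+1}$ and a functor $P_{i+1}\to E_i$ with $|P_{i+1}|\simeq|E_i|$. The composite $P_{i+1}\to P_i$ kills $e_i$, so (1) holds.

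For (2), suppose that we have a map $\varphi_i:Y_i\to|P_i|$ over $Y_0$. The class $\varphi_i^*Le_i$ has coefficients in the $2$-connective local system of $R$-modules $\varphi_i^*L^{\mathrm{st}}M^i$. It therefore vanishes on $Y_{i+1}$. By Proposition \ref{step}(1), the composite $Y_{i+1}\to Y_i\to|P_i|$ lifts to a map $\varphi_{i+1}:Y_{i+1}\to|E_i|\simeq|P_{i+1}|$.
\end{proof}

\subsection{Characterization}

\subsubsection{} Fix a connective ring spectrum $R$. For each $N\geq1$, let $P^N_\bullet$ be the tower given by Theorem \ref{realization} for $Y_0=S^N$. Define
$$
P_i=\coprod_{N>i}P^N_i,\qquad \X_R=\X(P_\bullet).
$$
The transition functors of $P_\bullet$ are those of the towers $P^N_\bullet$. Note that the $N$-th tower is discarded from level $N$ on.

\begin{theorem}\label{main}
Products of connective objects of $\Sh(\X_R,R)$ are $(-2)$-connective, and $\Sh(\X_R,R)$ is left complete. For a ring spectrum $R'$, the following are equivalent:
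\begin{enumerate}
\item Every site compatible with $R$ is compatible with $R'$.
\item $\X_R$ is compatible with $R'$.
\item $R'$ is $R$-nilpotent.
\end{enumerate}
If $R'$ is connective, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\Sh(\X,R')$ is left complete whenever $\Sh(\X,R)$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections over a disjoint union form a product, so each $P_{i+1}\to P_i$ has $R$-dimension $\leq1$. The first assertion is then Proposition \ref{complete}. It shows that each of (1) and (4) implies (2). By Proposition \ref{formal}, (3) implies (1) and (4).

It remains to prove that (2) implies (3). Suppose that $R'$ is not $R$-nilpotent. The total category $\PP$ is a disjoint union of parts indexed by $N$. Let $G$ be the diagram which is constant with value $\Sigma^N\Sph$ on the $N$-th part, and put $G'=R'\otimes G$. Then
$$
\pi_0\Gamma(P_i,G'_i)=\prod_{N>i}R'^N(|P_i^N|).
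$$
The fundamental classes of the spheres $|P_0^N|\simeq S^N$ define a class $c\in\pi_0\Gamma(P_0,G_0)$. Let $c'$ be its image in $\pi_0\Gamma(P_0,G'_0)$.

\emph{The class $c'$ is nonzero in $\pi_0\gamma G'$.} Given $m\geq1$, choose $N>m$ and a chain $Y_m\to\cdots\to S^N$ as in Proposition \ref{chain}. By Theorem \ref{realization}(2), the composite factors through $|P_m^N|$. The fundamental class is nonzero in $R'^N(Y_m)$, so it is nonzero in $R'^N(|P_m^N|)$. Thus $c'$ is nonzero at every stage of the colimit.

\emph{The class $c'$ is zero in $\pi_0\widehat\gamma G'$.} The diagram $\tau_{\leq n}G$ vanishes on $P_i$ for $i\geq n$. Hence $\gamma(\tau_{\leq n}G)=0$ for all $n$, and $\widehat\gamma G=0$. By naturality, the image of $c'$ in $\pi_0\widehat\gamma G'$ comes from $\pi_0\widehat\gamma G$.

So $\gamma G'\to\widehat\gamma G'$ is not an equivalence. By Proposition \ref{criterion}(1), the direct image of $G'$ is a sheaf of $R'$-modules on $\X_R$ which does not converge.
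\end{proof}

\section{Examples}

We first apply Theorem \ref{main} to some familiar rings, writing $\Comp(R)$ for the class of sites compatible with $R$. We then construct the two affine schemes announced in the introduction.

\subsection{Sheaves of module spectra}

\subsubsection{} Fix a prime $p$, and choose ring structures on $BP$ and on the spectra $BP\langle n\rangle$ (see \cite{An}). Recall that $BP\langle0\rangle=\ZZ_{(p)}$.

\begin{corollary}
There are strict inclusions
$$
\Comp(BP\langle n\rangle)\supsetneq\Comp(BP\langle n+1\rangle)\supsetneq\Comp(BP)\supsetneq\Comp(\Sph_{(p)})
$$
for all $n\geq0$.
\end{corollary}

\begin{proof}
The spectrum $BP\langle n\rangle$ is the cofibre of a self-map of $BP\langle n+1\rangle$, up to suspension. It is also a retract of $BP\otimes BP\langle n\rangle$, and $BP$ is $p$-local. This gives the inclusions.

If $R'$ is $R$-nilpotent, then $R\otimes Y=0$ implies $R'\otimes Y=0$. The Morava $K$-theory $K(n+1)$ is acyclic for $BP\langle n\rangle$, but not for $BP\langle n+1\rangle$ or $BP$. There are also nonzero $p$-local $BP$-acyclic spectra. For both facts see \cite[\S\S2--3]{Ra}. By Theorem \ref{main}, the inclusions are strict.
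\end{proof}

\begin{example}
Different rings can have the same compatible sites. By its Postnikov tower, $\tau_{\leq n}\Sph$ is $\ZZ$-nilpotent for $n\geq0$, so $\Comp(\tau_{\leq n}\Sph)=\Comp(\ZZ)$. Since $ku\simeq ko\otimes\Sph/\eta$ and $\eta^4=0$, we also have $\Comp(ko)=\Comp(ku)$.
\end{example}

\subsection{Unbounded complexes of sheaves}

\subsubsection{} The theorem also has content for ordinary rings.

\begin{corollary}
There is a site whose derived category of sheaves of $k$-vector spaces is left complete for every field $k$, but which is compatible neither with $\ZZ$ nor with any $\ZZ_{(p)}$.
\end{corollary}

\begin{proof}
Take $\X_R$ for $R=\mathbb Q\times\prod_\ell\mathbb F_\ell$, where $\ell$ runs over the primes. Every field is an $R$-module, hence $R$-nilpotent. For a prime $p$, the spectra $Y$ such that $Y\otimes\Sph/p^\infty$ is killed by a power of $p$ form a thick ideal. It contains $R$, which is the product of $\mathbb F_p$ and a $\ZZ[1/p]$-algebra. It contains neither $\ZZ$ nor $\ZZ_{(p)}$. Now apply Theorem \ref{main}.
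\end{proof}

\subsection{Constant sheaves on affine schemes}

\subsubsection{} Finite posets give sites of geometric origin.

\begin{lemma}\label{spectral}
If all the $P_i$ are finite posets, the topos of $\X(P_\bullet)$ is the Zariski topos of an affine scheme.
\end{lemma}

\begin{proof}
Now $\PP$ is a poset. So the generators $W_a=(h^a,\emptyset)$ and $V_i$ are subterminal, and the topos is localic. Its subterminal objects are the open sets of a topology on $\PP\cup\{\infty\}$, with basis the $W_a$ and the $V_i$.

Each $W_a$ is quasi-compact, being the smallest neighbourhood of $a$. Each $V_i$, including the whole space $V_0$, is quasi-compact, because a neighbourhood of $\infty$ has finite complement. We have $V_i\cap V_j=V_{\max(i,j)}$. An intersection $W_a\cap W_b$ or $W_a\cap V_i$ is the union of the $W_c$, for $c$ among its elements at the larger of the two levels involved. There are finitely many such $c$.

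The locale is therefore coherent, and by Stone duality it is the locale of a spectral space. Every spectral space is homeomorphic to the spectrum of a commutative ring \cite{Ho}.
\end{proof}

\subsubsection{} To remain among finite posets, we replace local siftedness by acyclicity of the fibres. Fix a prime $p$. We use the following two theorems.

\begin{itemize}
\item (Anderson--Hodgkin \cite{AH}.) If $C$ is a finitely generated abelian group and $n\geq3$, the reduced $KU/p$-cohomology of $K(C,n)$ vanishes.
\item (McGibbon \cite{McG}, based on \cite{Mi}.) If $K$ is a connected infinite loop space with torsion fundamental group, the space of based maps from $K$ to the profinite completion of a finite nilpotent complex is weakly contractible.
\end{itemize}

We treat two cases together:
\begin{enumerate}
\item[(a)] $R=\ZZ$, $d=3$ and $Z=\Omega^\infty(KU/p)$;
\item[(b)] $R=\Sph$, $d=2$ and $Z=S^6\cup_pe^7$.
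\end{enumerate}
In both, the homotopy groups of $Z$ are finite. A map to $Z$ is \emph{essential} if it is not homotopic to the constant map at the base point.

\begin{lemma}\label{finitestep}
In either case, let $P$ be a finite poset and $u:|P|\to Z$ an essential map. There are a finite poset $Q$ and a functor $Q\to P$ of $R$-dimension $\leq d$ such that $u$ remains essential on $|Q|$.
\end{lemma}

\begin{proof}
Choose a universal class $e\in\pi_0\Gamma(P,M)$ as in Lemma \ref{universal}, with all $\pi_jM(a)$ finitely generated. We claim that $Z\to\Map(K_e(a),Z)$ is an equivalence for every $a\in P$.

In case (a), $K_e(a)$ is a sequential colimit of finite products of spaces $K(C,n)$ with $n\geq3$. The claim follows from the theorem of Anderson and Hodgkin. In case (b), $K_e(a)$ is a simply connected infinite loop space, and $Z$ is its own profinite completion. The claim follows from McGibbon's theorem. Consequently
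$$
\Map(|P_e|,Z)\simeq\lim_{a\in P^\op}\Map(K_e(a),Z)\simeq\Map(|P|,Z),
$$
and $u$ is essential on $|P_e|$.

The space $|P_e|$ has the homotopy type of a countable simplicial complex. Write this complex as an increasing union of finite subcomplexes $Y_k$. The groups $\pi_1\Map(Y_k,Z)$ are finite, so their $\lim^1$ is trivial. By the Milnor sequence, $u$ is essential on some $Y_k$.

Order the vertices of $Y_k$, and model $P_e$ by a quasi-category over the nerve of $P$. The map $Y_k\to|P_e|$ is represented by a simplicial map $Y_k\to\mathrm{Ex}^\infty P_e$. It factors through $\mathrm{Ex}^rP_e$ for some $r\geq1$. Its adjoint $\mathrm{sd}^rY_k\to P_e$ represents the same homotopy class, and $\mathrm{sd}^rY_k$ is the nerve of a finite poset $Q$. The functor $Q\to P$ lifts to $P_e$, so it has $R$-dimension $\leq d$.
\end{proof}

\subsubsection{} We can now prove the second theorem of the introduction.

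\begin{theorem}\label{schemes}
There are commutative rings $A$ and $B$ such that, for the Zariski topology:
\begin{enumerate}
\item $\Sh(\Spec A,\ZZ)$ is left complete, but the constant sheaf $KU/p$ on $\Spec A$ does not converge.
\item $\Sh(\Spec B,\Sph)$ is left complete, but the constant sheaf $S^6\cup_pe^7$ on $\Spec B$ does not converge.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases (a) and (b) we have $\pi_6Z=\ZZ/p$. Let $P_0$ be the poset of faces of a triangulated $S^6$, and let $u:|P_0|\to Z$ represent a generator. Iterating Lemma \ref{finitestep}, we obtain a tower of finite posets whose transition functors have $R$-dimension $\leq d$, with $u$ essential on every $|P_i|$.

By Lemma \ref{spectral}, $\X(P_\bullet)$ defines the Zariski topos of a ring. Call it $A$ in case (a) and $B$ in case (b). Left completeness holds by Proposition \ref{complete}. A constant sheaf restricts to a constant diagram on $\PP$, and $u$ is nontrivial in $\pi_0\gamma Z$.

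(1) The class $u\in\pi_0\gamma(KU/p)$ is the image of the fundamental class of $S^6$ under a map $\Sigma^6\Sph\to KU/p$. Each $\tau_{\leq n}\Sigma^6\Sph$ is a finite extension of $6$-connective $\ZZ$-modules. So $\gamma(\tau_{\leq n}\Sigma^6\Sph)$ is $3$-connective, by Proposition \ref{complete}(1). Hence $\pi_0\widehat\gamma(\Sigma^6\Sph)=0$, and the nonzero class $u$ vanishes in $\pi_0\widehat\gamma(KU/p)$. By Proposition \ref{criterion}(1), the constant sheaf $KU/p$ does not converge.

(2) The space $\tau_{\leq5}Z$ is contractible. For $n\geq6$ there are fibre sequences
$$
\tau_{\leq n}Z\longrightarrow\tau_{\leq n-1}Z\longrightarrow K(\pi_nZ,n+1),
$$
and $\gamma$ preserves them. By Proposition \ref{complete}(1), $\gamma K(\pi_nZ,n+1)$ is $5$-connective. By induction, each $\gamma(\tau_{\leq n}Z)$ is $4$-connective. Their limit $\widehat\gamma Z$ is therefore connected. The stalk of the constant sheaf at $\infty$ is the connected space $Z$. Since $u\in\pi_0\Gamma(P_0,Z)$ is nontrivial in $\pi_0\gamma Z$, Proposition \ref{criterion}(2) shows that this sheaf does not converge.
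\end{proof}

\begin{corollary}
The inclusions
$$
\{\text{sites of finite type}\}\subset\Comp(\Sph)\subset\Comp(\ZZ)
$$
are both strict, even among Zariski sites of affine schemes. \qed
\end{corollary}

\end{document}
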